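\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\quad}
\newcommand{\QED}{\qquad QED.\medskip}

\begin{document}

\title{Minimal Quantum Oracles Attain the Full $\sqrt N$ Advantage on Decision Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A permutation $f$ of $N$ points can be supplied through a standard oracle $S_f$, which keeps its input, or a minimal oracle $M_f$, which overwrites it. Kashefi, Kent, Vedral and Banaszek showed that building $M_f$ takes $\Theta(\sqrt N)$ calls to $S_f$. For decision problems, however, the largest known advantage of $M_f$, used without its inverse, has been $O(1)$ calls against $\Theta(N^{1/3})$. We give a promise problem that three calls to $M_f$ solve with constant bias and that requires $\Omega(\sqrt N)$ calls to $S_f$. This is optimal. We also show that one call to $M_f$ can always be replaced by $O(N^{1/3})$ calls to $S_f$ in a decision algorithm, whereas two calls can already be worth $\Omega(\sqrt N/(\log N)^{1/4})$.
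\end{abstract}

\maketitle

The query complexity of a problem depends on the form in which the oracle delivers its answers. For a permutation $f$ of $Z_N$, Kashefi, Kent, Vedral and Banaszek \cite{KKVB} compared two forms:
\begin{itemize}
\item the \emph{standard} oracle, $S_f:\ket x\ket b\to\ket x\ket{b+f(x)}$;
\item the \emph{minimal} (also called erasing or in-place) oracle, $M_f:\ket x\to\ket{f(x)}$.
\end{itemize}
Their main result is that a network for $M_f$ needs $\Theta(\sqrt N)$ calls to $S_f$ and its inverse. The proof runs the network backwards and applies the lower bound for inverting a permutation \cite{Amb}.

Here we ask whether the same price must be paid when we want only the yes-or-no answer of an algorithm that uses $M_f$. Throughout, \emph{such an algorithm is not given $M_f^{-1}$}. With the inverse, permutation inversion settles the question at once. Without it, inversion costs $\Theta(\sqrt N)$ calls to either oracle \cite{FK,HRY} and gives no separation.

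The known separations in favour of $M_f$ come from comparing two sets, a problem already proposed in \cite{KKVB}, for which $O(1)$ minimal calls suffice. Aaronson \cite{Aar} proved an $\Omega(N^{1/7})$ standard lower bound for one version. Zhandry \cite{Zha15} and Belovs and Rosmanis \cite{BR} obtained $\Omega(N^{1/3})$ for set equality, which is tight for that problem \cite{BHT}. Square-root bounds are known for generating the superposition over the image of an injection \cite{AMRR,LR}, but that task has a quantum output. Problems that favour $S_f$ have also been found \cite{HRY,EGR}; we do not consider that direction.

We raise the decision bound from $N^{1/3}$ to the optimal $\sqrt N$. We first describe the problem, and show that no problem solved by a single minimal call could serve. The rest of the paper proves the lower bound.

Fix $t\in\{1,2,3\}$, and put $k=2t$, $n=\lfloor N/4t\rfloor$ and $[n]=\{1,\dots,n\}$. We take $n$ large and write $C$ for absolute constants, which may change from line to line. A \emph{table} consists of a permutation $\tau$ of $[n]$ and signs $s:[n]\to\{\pm1\}$. Its \emph{row} $z$ is the pair $(\tau(z),s(z))$, and its matrix is $G=\sum_z s(z)\ket{\tau(z)}\bra z$. Any $k$ tables define a permutation
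\[
f(l,z,b)=(l,\ \tau_l(z),\ s_l(z)\,b),\qquad l\in[k],\ z\in[n],\ b=\pm1,
\]
which we extend to $N$ points by fixed points. Let $U$ be a known $n\times n$ matrix with entries $\pm1/(3\sqrt n)$ and operator norm at most $1$; it will be chosen in Lemma 4. With $e$ the all-ones vector, set
\begin{equation}\label{chains}
\xi=G_tU\cdots G_2UG_1e,\qquad \eta=G_{t+1}UG_{t+2}\cdots UG_ke,\qquad \Phi=\eta^T\xi/n .
\end{equation}
Thus $|\Phi|\le1$. Let $\gamma=72^{-4}/24$. The problem $\mathcal P_t$ is to decide whether $\Phi\ge2\gamma$ or $\Phi\le\gamma$, given that one of these holds. For $t=1$ it asks how much the sets of rows of two tables overlap. For larger $t$ it is a permuted version of $k$-fold Forrelation \cite{AA}, with a random matrix in place of the Fourier transform as in \cite{Tal}.

The minimal oracle handles $\mathcal P_t$ as follows. If the $b$ register holds $(\ket{{+1}}-\ket{{-1}})/\sqrt2$, then $M_f$ applies $G_l$ to the $z$ register. Prepare that register in the state $e/\sqrt n$, and a control qubit in $(\ket0+\ket1)/\sqrt2$. In call $j$ use $l=j$ if the control is $0$, and $l=k+1-j$ if it is $1$. The label $l$ can be erased after the call. Between calls, apply a unitary with top left block $U$, using a fresh ancilla qubit. After $t$ calls, the component with all ancillas zero is
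\[
(\ket0\otimes\xi+\ket1\otimes\eta)/\sqrt{2n}.
\]
On this component, apply a Hadamard gate to the control and accept on outcome $0$. Otherwise toss a fair coin. The acceptance probability is $(1+\Phi)/2$. Rejecting outright with a suitable fixed probability centres the gap at $1/2$. So $t$ calls solve $\mathcal P_t$ with \emph{constant bias}, meaning success probability $1/2+\Omega(1)$, and $O(1)$ calls solve it with error $1/3$.

To see that one call cannot beat set equality, we combine a sampling estimator of the kind used in \cite{AA,BGGS} with quantum mean estimation. Kothari and O'Donnell \cite{KO} showed that $O(m)$ uses of a circuit generating a real random variable of standard deviation $\sigma$, and of its inverse, estimate the mean to within $\sigma/m$ with probability at least $2/3$.

\head{Lemma 1} The acceptance probability of any algorithm making one call to $M_f$ can be estimated to any constant accuracy, with bounded error, using $O(N^{1/3})$ standard calls.

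\head{Proof} Let the state before the call be $\sum_x\sqrt{\mu_x}\ket x\ket{\phi_x}$, with unit vectors $\phi_x$ and $\mu_x>0$. Afterwards it is $v=\sum_x\sqrt{\mu_x}\,v_x$, where the vectors $v_x=\ket{f(x)}\ket{\phi_x}$ are orthonormal. We want $\langle v,\Pi v\rangle$ for a known projector $\Pi$. Put $r=N^{1/3}$. Read each $f(x)$ independently with probability $\pi_x=\min(1,r\mu_x)$, and let $\tilde v$ be the sum of $\sqrt{\mu_x}\,v_x/\pi_x$ over the points read. The expected number read is at most $r$, and
\[
\E\|\tilde v\|^2\le1+\frac Nr,\qquad
\E|\langle\Pi v,\tilde v-v\rangle|^2=\sum_x\mu_x\Big(\frac1{\pi_x}-1\Big)|\langle\Pi v,v_x\rangle|^2\le\frac1r .
\]
By Markov's inequality, with probability $0.99$ we read $O(r)$ points, $\|\tilde v\|=O(r)$, and $\langle v,\Pi\tilde v\rangle$ is within $o(1)$ of the answer. We abort if either of the first two bounds fails.

The vector $\tilde v$ is now known. For $x$ drawn from $\mu$, the variable $\mathrm{Re}\langle v_x,\Pi\tilde v\rangle/\sqrt{\mu_x}$ is computed with one standard call. It has mean $\mathrm{Re}\langle v,\Pi\tilde v\rangle$ and second moment at most $\|\tilde v\|^2$. A few runs of mean estimation finish the task with $O(r)$ calls.\QED

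We turn to the lower bound. Its first part shows that, for uniformly random tables, the acceptance probability of a standard algorithm has very small correlation with $\Phi$. Its second part deduces that the algorithm cannot tell uniform tables from tables in which a large $\Phi$ has been planted.

For the first part we keep the tables in superposition and grade states by degree, as in the recording method \cite{Zha19} and its versions for permutations \cite{Ros,CM}. Creation and annihilation operators were applied to another Forrelation-type problem in \cite{BHNZ}. We use an exact decomposition of $G$ into an annihilating part, a creating part and a remainder.

To each table attach the space of functions of $(\tau,s)$, with the inner product of the uniform distribution. Let $s_z$ and $P_{zw}$ denote multiplication by $s(z)$ and by the indicator of $\tau(z)=w$. Let $\nu_z$ project onto the functions odd in $s(z)$. Let $T_{zy}$ and $T'_{ww'}$ be the unitaries that replace the argument $\tau$ by $\tau\circ(z\,y)$ and by $(w\,w')\circ\tau$, where $(z\,z)$ is the identity. Define
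\[
c_z=s_z\nu_z,\quad \nu'_w=\sum_z\nu_zP_{zw},\quad R_z=\frac1n\sum_yT_{zy},\quad R'_w=\frac1n\sum_{w'}T'_{ww'},\quad Q_z=1-R_z,\quad Q'_w=1-R'_w .
\]
The $\nu'_w$ are projectors, and $0\le Q_z,Q'_w\le2$. Directly from the definitions,
\begin{equation}\label{ids}
s_z=s_z\nu_z+\nu_zs_z,\qquad T_{zy}P_{zw}=P_{yw}T_{zy},\qquad R_zP_{zw}=R'_wP_{zw}.
\end{equation}
Both sides of the last identity send $F(\tau,s)$ to $F((w\ \tau(z))\circ\tau,s)/n$.

Our vectors lie in the tensor product of the $k$ table spaces and the algorithm's workspace. Let $\mathcal V_d$ be the span of the monomials containing at most $d$ indicators and at most $d$ signs. A vector has \emph{degree} at most $d$ if it lies in $\mathcal V_d$ in every table factor. The operators $T,T',\nu_z,c_z$ preserve $\mathcal V_d$. A column $\Psi=(\Psi_z)_{z\in[n]}$ of vectors has norm $(\sum_z\|\Psi_z\|^2)^{1/2}$.

For each of the four families $X=\nu,\nu',Q,Q'$ we have
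\begin{equation}\label{sparse}
\sum_z\|X_z\psi\|^2\le8d\,\|\psi\|^2,\qquad \Big\|\sum_zX_z\Psi_z\Big\|\le\sqrt{8d}\,\|\Psi\|,
\end{equation}
provided that $\psi$, respectively $\sum_zX_z\Psi_z$, has degree at most $d$. The second bound follows from the first by taking an inner product with a unit vector. For $\nu$ and $\nu'$, the first holds because $\sum_w\nu'_w=\sum_z\nu_z\le d$ on $\mathcal V_d$. For $Q$, note that at most $2dn$ of the operators $T_{zy}$ move a given monomial. Hence $\sum_zQ_z$ maps it to a combination of monomials whose absolute coefficients total at most $4d$. Iterating shows that the eigenvalues of $\sum_zQ_z$ on $\mathcal V_d$ are at most $4d$, and $Q_z^2\le2Q_z$ gives the claim. The same argument covers $Q'$.

Regard $G$ as the unitary block matrix with entries $G_{wz}=s_zP_{zw}$, acting on columns. Write $\nu,Q,R$ and their primed versions for the corresponding block diagonal matrices. A bar denotes the adjoint of each entry, without transposition. By (\ref{ids}), $G=G\nu+\nu'G$, and so
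\begin{equation}\label{split}
G=A+\bar A+K,\qquad A=R'G\nu,\qquad\bar A=\nu'GR,\qquad K=Q'G\nu+\nu'GQ .
\end{equation}
Here $A_{wz}=R_zP_{zw}c_z$, and the entries of $K$ are Hermitian. The entries of $A$ and $K$ annihilate constant functions. All entries in (\ref{split}) raise the degree by at most one. Also $\|A\Psi\|\le\|\nu\Psi\|$ and $\|K\|\le4$.

The useful property of $A$ is that it almost commutes with a query.

\head{Lemma 2} Let $O$ be a unitary on the workspace that depends only on row $x$ of the table. If the entries of $\Psi$ have degree at most $d-1$, where $d\le n$, then
\[
\|[A,O]\Psi\|\le\frac C{\sqrt n}\Big(\|\Psi_x\|+\|A\Psi\|+\sqrt{d/n}\,\|\nu\Psi\|\Big).
\]

\head{Proof} Put $J_y\Psi=\sum_zT_{zy}c_z\Psi_z$, so that $(A\Psi)_w=\frac1n\sum_yP_{yw}J_y\Psi$. The projectors $P_{yw}$ commute with $O$, are orthogonal for fixed $w$, and sum to $1$ for fixed $y$. Therefore
\begin{equation}\label{J}
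\|A\Psi\|^2=\frac1{n^2}\sum_y\|J_y\Psi\|^2,\qquad\|[A,O]\Psi\|^2=\frac1{n^2}\sum_y\|[J_y,O]\Psi\|^2 .
\end{equation}
For $y\ne x$, only the term $z=x$ of $J_y$ can fail to commute with $O$. Thus
\begin{equation}\label{comm}
\|[A,O]\Psi\|\le\frac2{\sqrt n}\|\Psi_x\|+\frac1n\big(\|J_x\Psi\|+\|J_xO\Psi\|\big).
\end{equation}
To compare $J_x$ with the other $J_y$, insert $1=Q_z+R_z$:
\[
J_x\Psi=\sum_zQ_zT_{zx}c_z\Psi_z+\frac1n\sum_{y,z}T_{zy}T_{zx}c_z\Psi_z .
\]
The first sum has norm at most $\sqrt{8d}\,\|\nu\Psi\|$ by (\ref{sparse}). In the second, $T_{zy}T_{zx}=T_{xy}T_{zy}$ unless $y=x$ or $z=x$. There are at most $2n$ exceptional pairs, so this term is within $4\|\nu\Psi\|$ of $\frac1n\sum_yT_{xy}J_y\Psi$. By (\ref{J}) and Cauchy--Schwarz,
\[
\|J_x\Psi\|\le\sqrt n\,\|A\Psi\|+7\sqrt d\,\|\nu\Psi\| .
\]
Apply this to $\Psi$ and to $O\Psi$ in (\ref{comm}), using $\|\nu O\Psi\|\le\|\nu\Psi\|+\|\Psi_x\|$ and $\|AO\Psi\|\le\|A\Psi\|+\|[A,O]\Psi\|$. The commutator appears on the right with coefficient $n^{-1/2}\le1/2$ and can be moved to the left.\QED

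We now apply (\ref{split}) along the chains (\ref{chains}). For later use we allow \emph{weights}: the copy of $U$ between tables $l$ and $l+1$ may be replaced by $U_l=D'UD''$, where $D',D''$ are any real diagonal contractions independent of the tables.

We also allow more general queries. A \emph{local query} is $O=\sum_{l,x}\Pi_{l,x}O_{l,x}$, where the $\Pi_{l,x}$ are orthogonal workspace projectors summing to $1$. Each $O_{l,x}$ is a workspace unitary that commutes with these projectors and depends only on row $x$ of table $l$. Calls to $S_f$ or its inverse, controlled or not, are local. A local query raises the degree by at most one.

Fix a number of queries $q$, and put
\[
d=2q+4,\qquad\eps=d/\sqrt n .
\]
We assume $\eps\le1$. Let $\Omega$ be the initial workspace state $\ket0$ tensored with the constant function $1$. Call a vector \emph{reachable} if it is obtained from $\Omega$ by at most $2q$ local queries, interleaved with table-independent workspace contractions. Its norm is at most $1$ and its degree at most $d-4$.

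Using subscripts on $G,A,K$ to name the table, define columns of operators
\[
Y^1=e,\qquad Y^{i+1}=U_iK_iY^i,\qquad B^i=A_iY^i .
\]
The entries of $Y^i$ are Hermitian and act only on tables $1,\dots,i-1$. Hence $G_iY^i=B^i+\bar B^i+K_iY^i$. Substituting this for $i=1,\dots,t$ in turn gives
\begin{equation}\label{xi}
\xi=\alpha+\bar\alpha+\rho,\qquad\alpha=\sum_{i=1}^tG_tU_{t-1}\cdots G_{i+1}U_iB^i,\qquad\rho=K_tY^t,
\end{equation}
where the last summand of $\alpha$ is $B^t$. The entries of $\rho$ are Hermitian, and $\alpha\Omega=\rho\Omega=0$.

\head{Lemma 3} For every reachable $\psi$ and every local query $O$,
\[
\|\alpha\psi\|\le C\eps,\qquad\|[\alpha,O]\psi\|\le C/\sqrt n .
\]

\head{Proof} First let $\psi$ be any vector of degree at most $d-2$. With $\nu$ and $Q$ referring to table $i$, we claim that
\begin{equation}\label{Y}
\|\nu Y^i\psi\|+\|QY^i\psi\|\le C\sqrt d\,\|\psi\|,\qquad\|Y^i_x\psi\|\le C\|\psi\|\quad\text{for every }x .
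\end{equation}
For $i=1$ this follows from (\ref{sparse}). Given the first bound for $i$, (\ref{split}) yields $\|Y^{i+1}\psi\|\le C\sqrt d\,\|\psi\|$, and hence the first bound for $i+1$. The entries of $U_i$ are at most $n^{-1/2}$ in size, so the second part of (\ref{sparse}), applied to $Q'$ and $\nu'$, gives
\[
\|Y^{i+1}_x\psi\|\le\sqrt{8d/n}\,\big(\|\nu Y^i\psi\|+\|QY^i\psi\|\big)\le C\eps\|\psi\| .
\]
This proves (\ref{Y}).

Next we bound $[B^i,O]$ for a single block $O=O_{l,x}$. It vanishes if $l>i$. If $l=i$, then $O$ commutes with $Y^i$, and Lemma 2 with (\ref{Y}) gives
\begin{equation}\label{same}
\|[B^i,O]\psi\|\le\frac C{\sqrt n}\big(\|\psi\|+\|B^i\psi\|\big)\le C\sqrt{d/n}\,\|\psi\| .
\end{equation}

Suppose $l<i$, and let $\psi$ have degree at most $d-4$. Write $B^i=FK_lY^l$, where $F=A_iL$ and $L=U_{i-1}K_{i-1}\cdots K_{l+1}U_l$. Both $F$ and $G_lY^l$ commute with $O$, so
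\begin{equation}\label{earlier}
[B^i,O]\psi=-F[B^l,O]\psi-F[\bar B^l,O]\psi .
\end{equation}
Since $\|F\|\le C$, the first term is controlled by the first bound in (\ref{same}).

The second term has components $-\sum_wZ_wF_{w'w}\psi$, where $Z_w=-[B^l_w,O^\dagger]^\dagger$. We have used that $Z_w$ and $F_{w'w}$ act on different tensor factors. Each component has degree at most $d-2$. Pairing it with a unit vector of that degree and using the second bound in (\ref{same}), we obtain
\[
\|F[\bar B^l,O]\psi\|^2\le\frac{Cd}n\sum_{w,w'}\|F_{w'w}\psi\|^2 .
\]
The entries of $L$ are Hermitian, so its block transpose is its adjoint and has norm at most $C$. They also commute with the entries of $A_i$. Consequently
\[
\sum_{w,w'}\|F_{w'w}\psi\|^2\le C\sum_{z,w'}\|(A_i)_{w'z}\psi\|^2=\frac Cn\sum_z\|\nu_z\psi\|^2\le\frac{Cd}n\|\psi\|^2 .
\]
The equality holds because the operators $T_{zy}P_{zw'}$ have orthogonal ranges as $y$ varies. The second term of (\ref{earlier}) therefore has norm at most $Cd\|\psi\|/n\le C\|\psi\|/\sqrt n$.

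Set $b(\psi)=(\sum_i\|B^i\psi\|^2)^{1/2}$. In every case we have shown
\[
\|[B^i,O]\psi\|^2\le\frac Cn\big(\|\psi\|^2+b(\psi)^2\big).
\]
Applying this to each $\Pi_{l,x}\psi$ and adding extends it to all local queries. On reachable vectors, a query thus multiplies $1+b$ by at most $1+C/\sqrt n$, while a workspace contraction cannot increase $b$. Since $b(\Omega)=0$, every reachable $\psi$ has $b(\psi)\le(1+C/\sqrt n)^d-1\le C\eps$. Finally, the factors preceding $B^i$ in (\ref{xi}) are contractions that commute with $O$.\QED

It remains to control $\rho$, and for this we choose $U$. We use the standard facts \cite{DS} that an $r\times r$ matrix $H$ of independent standard Gaussians satisfies $\E\|H\|\le2\sqrt r$ and $\Pr(\|H\|>2\sqrt r+u)\le e^{-u^2/2}$. The comparison with a smaller Gaussian matrix below follows an idea of Bandeira and van Handel \cite{BvH}.

\head{Lemma 4} There is a matrix $U$ with entries $\pm1/(3\sqrt n)$ and $\|U\|\le1$ such that, for all weights, all $q$ with $\eps\le1$ and all reachable $\psi$,
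\[
\|\rho\psi\|\le C\kappa,\qquad\text{where }\ \kappa=\sqrt d\,\Big(\frac{d\log n}n\Big)^{(t-1)/2}.
\]

\head{Proof} Choose the signs of $U$ independently and uniformly. By Jensen's inequality, replacing each sign by $\sqrt{\pi/2}$ times a standard Gaussian cannot decrease the expectation of a convex function. In particular $\E\|U\|\le\sqrt{2\pi}/3<0.84$, so $\|U\|\le1$ with probability at least $0.16$.

Take $X\in\{\nu,Q\}$ on one table and $X'\in\{\nu',Q'\}$ on another. Let $a_z$ and $b_w$ be the compressions of $X_z/2$ and $X'_w/2$ to $\mathcal V_d$. They are Hermitian contractions, and by (\ref{sparse}) both $\sum_za_z^2$ and $\sum_wb_w^2$ are at most $r=2d$. Consider
\[
Z=\sum_{z,w}g_{zw}\ket z\bra w\otimes a_z\otimes b_w
\]
with independent standard Gaussians $g_{zw}$. For any integer $m\ge1$,
\[
\tr(ZZ^\dagger)^m=\sum g_{z_1w_1}g_{z_2w_1}\cdots g_{z_mw_m}g_{z_1w_m}\,\tr(a_{z_1}^2\cdots a_{z_m}^2)\,\tr(b_{w_1}^2\cdots b_{w_m}^2).
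\]
By Wick's formula, the expectation is a sum over pairings of the $2m$ Gaussian factors. Each pairing forces the $z$ indices to be constant on the classes of some partition, and likewise the $w$ indices.

If the partition has $j$ classes, the constrained sum of $a_{z_1}^2\cdots a_{z_m}^2$ has norm at most $r^j$. To see this, give each class an auxiliary register and read the $2m$ factors from right to left. The first factor of a class acts as $\sum_z\ket z\otimes a_z$ and the last as $\sum_z\bra z\otimes a_z$; each has norm at most $\sqrt r$. The other factors act as the contraction $\sum_z\ket z\bra z\otimes a_z$. The same bound holds for the $b_w$. These powers of $r$ are exactly the Wick terms for the $r\times r$ matrix $H$, so
\[
\E\|Z\|^{2m}\le(\dim\mathcal V_d)^2\,\E\tr(HH^T)^m\le(2n)^{6d}\,r\,\big(C\sqrt r+C\sqrt m\big)^{2m}.
\]
Take $m=\lceil d\ln n\rceil$, return to signs, and apply Markov's inequality. Except with probability $e^{-2m}\le n^{-2d}$, the block matrix $XUX'$, compressed to $\mathcal V_d\otimes\mathcal V_d$, has norm at most $C\sqrt{d\log n/n}$. By a union bound, some $U$ with $\|U\|\le1$ has this property for all $d$ and all four pairs $X,X'$. Diagonal weights commute with $X$ and $X'$, so they preserve the bound.

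By (\ref{split}), $\rho\psi$ is a sum of $2^t$ terms
\[
X'_tG_t\,(X_tU_{t-1}X'_{t-1})\,G_{t-1}\cdots(X_2U_1X'_1)\,G_1X_1e\,\psi ,
\]
where the subscripts on $X,X'$ now name tables. All intermediate vectors have degree at most $d$. We have $\|X_1e\,\psi\|\le\sqrt{8d}$, and each of the $t-1$ brackets contributes $C\sqrt{d\log n/n}$.\QED

From now on $U$ is this matrix. The other chain has a decomposition $\eta=\beta+\bar\beta+\rho'$ obeying the same bounds. We combine the two by following one operator through the computation, as in the adversary method \cite{Amb,HLS}.

\head{Lemma 5} Let $p$ be the acceptance probability of an algorithm with $q$ local queries, where $\eps\le1$. Let $\Lambda=\sum_wD_w\eta_w\xi_w$, with any weights in the chains and any constants $D_w\in[-1,1]$. For uniformly random tables,
\[
|\E\,p\Lambda|\le C\eps(\eps+\kappa).
\]

\head{Proof} Running the algorithm, projecting on acceptance and running it backwards gives $p=\bra0W\ket0$, where $W$ is a product of $2q$ local queries and workspace contractions. Thus $\E\,p\Lambda=\langle\Omega,\Lambda W\Omega\rangle$. Define
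\[
\Gamma=\sum_wD_w(\eta_w\alpha_w+\beta_w\rho_w).
\]
Operators from different chains commute. Since $\alpha\Omega=\rho\Omega=0$, we have $\bra\Omega\Gamma=\bra\Omega\Lambda$ and $\Gamma\Omega=0$. Moving $\Gamma$ through $W$ expresses $\E\,p\Lambda$ as a sum of $2q$ terms $\langle\phi,[\Gamma,O]\psi\rangle$ with $\phi$ and $\psi$ reachable.

Write $O=O'+O''$, where $O'$ contains the blocks with $l\le t$. The multiplication operators $\xi_w$ and $\eta_w$ commute with both parts. In particular $[\rho_w,O']=-[\alpha_w,O']-[\alpha_w^\dagger,O']$. The terms $\beta_w[\alpha_w,O']$ then cancel, leaving
\[
[\Gamma,O]=\sum_wD_w\Big((\beta_w^\dagger+\rho'_w)[\alpha_w,O']-[\alpha_w^\dagger,O']\beta_w+\rho_w[\beta_w,O'']\Big).
\]
Note that $[\alpha,O']=[\alpha,O]$ and $[\beta,O'']=[\beta,O]$. By Cauchy--Schwarz,
\[
|\langle\phi,[\Gamma,O]\psi\rangle|\le\big(\|\beta\phi\|+\|\rho'\phi\|\big)\|[\alpha,O]\psi\|+\|[\alpha,O^\dagger]\phi\|\,\|\beta\psi\|+\|\rho\phi\|\,\|[\beta,O]\psi\| .
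\]
Lemmas 3 and 4 bound this by $C(\eps+\kappa)/\sqrt n$. There are fewer than $d$ such terms.\QED

For the second part we plant a large value of $\Phi$. The distribution is modelled on those of \cite{Tal,BS}. The use of Gaussian interpolation and integration by parts for $k$-fold Forrelation is due to Bansal and Sinha \cite{BS}, and the restriction step follows Raz and Tal \cite{RT}. We interpolate in the first table only, so that the correlation in Lemma 5 is the only one that appears.

Let $V_l$ be $U$, $I$ or $U^T$ according as $l<t$, $l=t$ or $l>t$. Give row $z_l$ of table $l$ the endpoints $(a_l,b_l)=(z_l,\tau_l(z_l))$ if $l\le t$, and $(a_l,b_l)=(\tau_l(z_l),z_l)$ if $l>t$. Then
\begin{equation}\label{paths}
n\Phi=\sum_{z_1,\dots,z_k}\ \prod_{l=1}^ks_l(z_l)\prod_{l=1}^{k-1}V_l(a_{l+1},b_l).
\end{equation}
Choose the $\tau_l$ uniformly. Independently, for $1\le l<k$, take independent standard Gaussian vectors $v^l,\hat v^l\in\mathbb R^n$ and put $u^l=V_lv^l+(I-V_lV_l^T)^{1/2}\hat v^l$. Each $u^l$ is again standard Gaussian. Let $\theta(x)=xe^{-x^2/2}$, so that $|\theta|<2/3$ and $|\theta'|\le1$. In the \emph{planted} distribution the signs are conditionally independent, and $s_l(z_l)$ has mean
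\[
\mu_l(z_l)=\theta(u^{l-1}_{a_l})\,\theta(v^l_{b_l}).
\]
The first factor is omitted for $l=1$ and the second for $l=k$.

\head{Lemma 6} Under the planted distribution $\E\,\Phi\ge3\gamma$. For an algorithm with $q$ standard calls and $\eps\le1$, the mean acceptance probabilities under the planted and uniform distributions differ by at most $C\eps(\eps+\kappa)$.

\head{Proof} For standard Gaussians $X,Y$ with correlation $c$, a Gaussian integral gives $\E\,\theta(X)\theta(Y)=c/(4-c^2)^{3/2}$. Fix the permutations and average (\ref{paths}). Each entry $c=V_l(a_{l+1},b_l)$ is replaced by $c^2/(4-c^2)^{3/2}\ge c^2/8$. The rows and columns of $U$ have squared norm $1/9$. Summing over $z_k,\dots,z_1$ in turn gives $\E\,\Phi\ge72^{-(k-2)}/8\ge3\gamma$.

Extend the acceptance probability $p(\tau,s)$ multilinearly in the signs, and let $\partial_{l,z}$ be the derivative in $s_l(z)$. Put $\mu^\lambda=(\lambda\mu_1,\mu_2,\dots,\mu_k)$ and $h(\lambda)=\E\,p(\tau,\mu^\lambda)$. Then $h(1)$ is the planted mean.

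At $\lambda=0$, the signs $s_1$ are uniform and independent of everything else, and $v^1$ matters only through $u^1$. The coordinates of $u^1$ are independent and symmetric, and each is used in exactly one row of table $2$. Hence $s_2$ is uniform and independent of the permutations and of the later Gaussian vectors. Continuing along the tables shows that $h(0)$ is the uniform mean.

Define $\tilde V_l(a,b)=\theta'(u^l_a)\,V_l(a,b)\,\frac12e^{-(v^l_b)^2/2}$. We claim that, for $1\le j\le k$,
\begin{equation}\label{stein}
h'(\lambda)=\E\sum_{z_1,\dots,z_j}\Big(\prod_{l<j}\tilde V_l(a_{l+1},b_l)\Big)\,\theta(v^j_{b_j})\;(\partial_{1,z_1}\cdots\partial_{j,z_j}p)(\tau,\mu^\lambda),
\end{equation}
with the $\theta$ factor omitted for $j=k$. For $j=1$ this is the chain rule. To pass from $j$ to $j+1$, use the integration by parts formula
\[
\E\,\theta(X)F(X)=\E\,\tfrac12e^{-X^2/2}F'(X)
\]
in the variable $X=v^j_{b_j}$. Within table $j$, this variable affects only the mean of row $z_j$. By multilinearity, the derivative in (\ref{stein}) does not depend on that mean. The weights with $l<j$ do not involve $X$. The only remaining dependence is through table $j+1$, where
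\[
\frac{\partial\mu_{j+1}(z_{j+1})}{\partial X}=\theta'(u^j_{a_{j+1}})\,V_j(a_{j+1},b_j)\,\theta(v^{j+1}_{b_{j+1}}).
\]
This proves the claim.

Now take fresh uniform signs $s$, and for each row an independent uniform number $r\in[0,1]$. If the row has mean $\mu$ in $\mu^\lambda$, define its modified sign $s'$ to be $s$ when $r\le\frac13$, to be $+1$ when $\frac13<r\le\frac23+\frac\mu2$, and to be $-1$ otherwise. Let $\tilde p(\tau,s)=p(\tau,s')$. Multilinearity gives $\E_r\,\tilde p=p(\tau,\mu^\lambda+s/3)$, and hence
\[
(\partial_{1,z_1}\cdots\partial_{k,z_k}p)(\tau,\mu^\lambda)=3^k\,\E_{r,s}\Big[\tilde p(\tau,s)\prod_ls_l(z_l)\Big].
\]
So (\ref{stein}) with $j=k$ reads $h'(\lambda)=3^k\,\E\,\tilde p\Lambda$, where $\Lambda$ is the right side of (\ref{paths}) with $\tilde V_l$ in place of $V_l$.

Condition on all the Gaussian vectors and all the numbers $r$. The tables $(\tau,s)$ remain uniform. Each $\tilde V_l$ is $V_l$ multiplied on both sides by fixed real diagonal contractions, so $\Lambda$ has the form required in Lemma 5. Each modified sign is a known function of its own row, so $\tilde p$ is the acceptance probability of an algorithm with $q$ local queries. Lemma 5 gives $|h'(\lambda)|\le C\eps(\eps+\kappa)$, and we integrate over $\lambda\in[0,1]$.\QED

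The main result follows.

\head{Theorem} For $t=1,2,3$, the problem $\mathcal P_t$ is solved with constant bias by $t$ calls to $M_f$. Solving it with bounded error requires
\[
\Omega(N^{1/3}),\qquad\Omega\big(\sqrt N/(\log N)^{1/4}\big),\qquad\Omega(\sqrt N)
\]
calls to $S_f$ and its inverse, respectively. Conversely, every problem solved with constant bias by one call to $M_f$ has standard complexity $O(N^{1/3})$, and every problem so solved by $O(1)$ calls has standard complexity $O(\sqrt N)$.

\head{Proof} The minimal algorithm was given after (\ref{chains}). The converse statements follow from Lemma 1 and from the $O(\sqrt N)$ construction of $M_f$ in \cite{KKVB}.

For the lower bounds, repeat a standard algorithm a constant number of times to reduce its error to $\gamma/4$. Let $q$ be the resulting number of calls. If $\eps>1$ there is nothing to prove.

Since $\Phi\le1$, Lemma 6 shows that planted tables satisfy $\Phi\ge2\gamma$ with probability at least $\gamma$. The algorithm therefore accepts them with probability at least $3\gamma/4$.

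For uniform tables, write $n\Phi=\sum_zs_t(z)\,x_z\,\eta_{\tau_t(z)}$, where $x$ and $\eta$ are independent of table $t$ and have squared norm at most $n$. Averaging over $s_t$ and $\tau_t$ gives $\E\,\Phi^2\le1/n$. The algorithm therefore accepts with probability at most $\gamma/4+1/(\gamma^2n)$.

For large $n$, Lemma 6 now forces $\eps(\eps+\kappa)=\Omega(1)$. For $t=1,2,3$, the left side is respectively
\[
O\big(d^{3/2}/\sqrt n\big),\qquad O\big(d^2\sqrt{\log n}/n\big),\qquad O\big(d^2/n\big).
\]
In the last case we used $\kappa=\eps\sqrt{d/n}\,\log n\le C\eps$. Since $d=2q+4$ and $n=\Theta(N)$, the three bounds follow.\QED

The proof uses only the locality of a standard call. The theorem therefore also holds for the phase oracles and the bitwise oracles of \cite{KKVB}. It implies the $\Omega(\sqrt N)$ bound of that paper, since any sufficiently accurate simulation of $M_f$ would solve $\mathcal P_3$. Unlike that bound, it also constrains algorithms that never reproduce a state of the minimal algorithm.

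In summary, the full factor $\sqrt N$ between the two oracles already appears in a decision problem with three forward calls, and the exponent $1/3$ of set equality is exactly the limit for one call. Our bias $\gamma$ is a very small constant, which we have not tried to optimise, and our matrix $U$ is random rather than explicit. For two calls we have determined the exponent, but have not been able to close the remaining gap of $(\log N)^{1/4}$.

\end{document}
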